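\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{question*}{Question}

\newcommand{\term}[1]{\textsf{#1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wS}{\mathsf{S}}
\newcommand{\wL}{\mathsf{L}}
\newcommand{\wR}{\mathsf{R}}
\newcommand{\tP}{\mathrm{P}}
\newcommand{\tQ}{\mathrm{Q}}
\newcommand{\tU}{\mathrm{U}}
\newcommand{\tV}{\mathrm{V}}
\newcommand{\dg}{^\circ}

\title{Hex clusters of the Spectre tilings with reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

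\begin{abstract}
Spectre tilings without reflected tiles are known to be uniquely hierarchical.
We prove that the de-substitution only requires the even tiles to be unreflected.
It comes from an involution which yields the Spectre hierarchy, the Hat hierarchy,
and uncountably many hierarchies mixing the two. We also construct periodic
tilings with arbitrarily large fundamental domains containing a single reflected
tile. No computer is used.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the polygon Tile(1,1) of Smith, Myers, Kaplan and Goodman-Strauss,
which we call the Spectre, as Ch\'eritat does. If reflections are forbidden, it
tiles the plane and each of its tilings is \emph{uniquely hierarchical}: it can
be de-substituted infinitely many times, in only one way. This is the main
theorem of \cite{chiral}, and \cite{Ch} proves it without a computer. The tiles
then fall into two classes of orientations, the \emph{even} majority and the
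\emph{odd} minority.

Much less is known when reflections are allowed. There is a simple periodic
tiling, and there are the deformed Hat tilings, in which the class of a tile
determines its handedness \cite[Section~6]{hat}. Here we extend the
de-substitution to all tilings whose even tiles are unreflected, with no
condition on the odd ones. We then show that non-periodicity does not survive
even one reflected tile per period.

\subsection{Decoration}\label{ss:deco}

Along the sides of a regular hexagon of side $1$, alternately add and remove an
isosceles right triangle of hypotenuse $1$. Add such a triangle to each side of
a rhomb of side $1$ and angle $30\dg$. Plugging a dent of the second shape into
a notch of the first can be done in two ways, which give the Spectre and its
mirror image.

We rely on the following description \cite[Section~2.1]{Ch}, \cite{JS}, which is
valid with reflections. A whole plane tiling by the Spectre is equivalent to:
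\begin{enumerate}
\item[(a)] an edge-to-edge tiling by unit regular hexagons (\term{hexes}),
squares and $30\dg$ rhombs, whose sides are labelled \term{in} or \term{out}.
Sides of squares are in, sides of rhombs are out, the labels alternate around a
hex, and each edge receives one label of each kind;
\item[(b)] a bijection between hexes and rhombs such that each hex is adjacent
to, i.e.\ shares an edge with, its rhomb. We say that the hex \term{owns} the
rhomb.
\end{enumerate}
(Each notch has to be filled by a dent. The other dents meet four at a time and
form the squares.) From now on a \term{tiling} means such data, up to translation.

We turn the plane so that edge directions are multiples of $30\dg$. An edge is
\term{blue} if its direction is a multiple of $60\dg$ and \term{yellow}
otherwise. A hex has only one colour, which we also give to its tile. Squares and
rhombs have two sides of each colour. A rhomb has type $\wL$ if its yellow sides
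are its blue sides turned by $+30\dg$, and type $\wR$ if they are turned by
$-30\dg$. Blue tiles with an $\wR$ and yellow tiles with an $\wL$ have the same
handedness, and we call them \term{direct}. The others are \term{reflected}.

Let $\iota$ be the rotation by $90\dg$, and $\iota'$ the reflection in a line of
direction $45\dg$. Both exchange the colours. The first preserves handedness and
exchanges $\wL$ with $\wR$. The second reverses handedness and preserves $\wL$
and $\wR$.

\subsection{Summary of main results}

\noindent 1.\ In Section~\ref{ss:diag} we define, by explicit local conditions,
two disjoint sets of tilings, called \term{large} and \term{small}. In both, the
yellow hexes are arranged as the vertices of a triangular lattice. In a large
tiling each triangle of the lattice holds a cluster of $1$, $3$ or $6$ blue hexes,
and blue is the majority. In a small tiling it holds at most one, and blue is the
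minority.

An involution $\Psi$, given by a local rule, exchanges large and small tilings.
Applied to a large tiling, it reflects the lattice, keeps the yellow tiles and
deletes the clusters of $3$ and $6$. It is thus a de-substitution.

\begin{theorem}\label{thm:A}
Let $\cK$ be the set of tilings whose blue tiles are all direct, the yellow ones
being arbitrary. Every $T\in\cK$ is large or small, and $\Psi T\in\cK$. The
yellow tiles of $T$ and of $\Psi T$ correspond bijectively, with the same
handedness.
\end{theorem}

Up to isometry, $\cK$ contains every tiling in which at least one of the two
classes has constant handedness.

\medskip
\noindent 2.\ Let $\cL$ be the set of large tilings. Put $\sigma=\Psi\circ\iota$
and $\eta=\Psi\circ\iota'$.

\begin{theorem}\label{thm:B}
The substitutions $\sigma$ and $\eta$ are injective maps $\cL\to\cL$ with
disjoint images. For $w\in\{\sigma,\eta\}^{\mathbb N}$ let
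$X_w=\bigcap_k w_1\cdots w_k(\cL)$.
\begin{enumerate}
\item[(i)] $X_w$ is not empty. Its tilings are uniquely hierarchical and have no
non-zero period.
\item[(ii)] If $w\ne w'$, then beyond some radius no patch of a tiling of $X_w$
is congruent to a patch of a tiling of $X_{w'}$.
\item[(iii)] Up to isometry, every tiling without reflected tiles is in
$X_{\sigma\sigma\cdots}$, and every tiling whose blue tiles are direct and whose
yellow tiles are reflected is in $X_{\eta\eta\cdots}$.
\item[(iv)] $X_w$ meets $\cK$ whenever $w$ is a concatenation of blocks
$\sigma\sigma$ and $\eta\eta$.
\end{enumerate}
\end{theorem}

Item (iii) is the known hierarchy of the Spectre and of the Hat, obtained here by
one proof. By (ii) and (iv), these are two among uncountably many inequivalent
hierarchies in $\cK$.

\medskip
\noindent 3.\ One may hope that non-periodicity persists on all of $\cK$, or at
least when reflected tiles are rare. Both hopes fail, with the least possible
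number of reflected tiles.

\begin{theorem}\label{thm:C}
There are periodic tilings $T_1,T_2,\dots$ with $N_k$ tiles per fundamental
domain, exactly one of which is reflected, where
\[ N_1=17,\qquad N_2=134,\qquad N_{k+1}=8N_k-N_{k-1}. \]
For odd $k$, $T_k\in\cK$. There is also a whole plane tiling with exactly one
reflected tile.
\end{theorem}

\noindent 4.\ With no hypothesis on handedness there is still a minority class,
and its largest possible share is the one found in Hat tilings.

\begin{theorem}\label{thm:D}
In every periodic tiling, the rarer colour makes up less than $(3-\sqrt5)/6$ of
the tiles. This constant is optimal.
\end{theorem}

We do not classify all tilings with reflections: see the question at the end.

\subsection{Acknowledgement of earlier work}

The decoration is credited to Araki in \cite{Ch} and is developed in \cite{JS}.
Triangular clusters of $1$, $3$ or $6$ hexes were found by James Smith for the
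Hat family \cite{JS} and by Ch\'eritat for the Spectre \cite{Ch}. From \cite{Ch}
we also take the chains of squares and rhombs, the contraction of one colour to a
honeycomb, and the labelled triangles. Its linear relation between three
successive honeycombs suggested the formula for $\Psi$.

A resemblance between the two hierarchies is noted in \cite{Ch}, and is pursued
in the metatile systems of \cite{ICST,Ta}. An analogy with Sturmian words is
proposed in \cite{JS}. The long-range order of the Spectre tilings is described
in \cite{BGMS}. Quadratic relations between tile counts, of the kind behind
Theorem~\ref{thm:D}, appear in \cite{AA,JS,IK}. Each of these works that deals
with the monotiles treats the Hat tilings or the reflection-free tilings
separately. To our knowledge the statements above are new, except for
Theorem~\ref{thm:B}(iii).

\section{Analysis}

We write $\rho=e^{i\pi/3}$ and $\omega=\rho^2$. The symbol $[\,\cdot\,]$ is $1$
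if the enclosed statement holds and $0$ otherwise.

We often use the fact that \emph{a rhomb is adjacent to at most two hexes}.
Indeed each of its sides contains an obtuse vertex, and two hexes do not fit
at such a vertex.

\subsection{Chains and the yellow lattice}

A \term{chain} is a maximal sequence of squares and rhombs attached along yellow
edges. A finite chain joins two yellow hexes, and two adjacent yellow hexes are
joined by an empty chain. The labels force squares and rhombs to alternate. A
chain is thus described by a word in $\wS$ (square), $\wL$ and $\wR$. An
\term{inner} letter is one that is neither first nor last.

Follow a chain in the direction $u$ normal to its yellow edges, so that $u^6=1$.
The blue sides of $\wS$, $\wL$, $\wR$ are then the \term{steps} $u$, $u\rho$,
$u\bar\rho$ respectively.

The blue edge vectors sum to zero around each piece, and so do the yellow ones.
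Summing them along paths from a base vertex defines two maps $p_b$ and $p_y$ on
vertices, whose sum is the position.

\begin{lemma}\label{lem:lattice}
If all chains are finite, then $p_y$ maps the yellow hexes bijectively onto the
cells of a honeycomb. The yellow hexes and the chains are thus the vertices and
the edges of a triangular lattice, the \term{yellow lattice}.
\end{lemma}
\begin{proof}
Multiply the blue edges by $\varepsilon>0$. Angles are unchanged, so the pieces
glue into a complete, flat, simply connected surface. This is a tiling of the
plane with vertices $p_y+\varepsilon p_b$. Letting $\varepsilon\to0$, the images
of the yellow hexes have disjoint interiors. There is at least one, because there
is a rhomb and its chain is finite. Each has a neighbour along each side, at the
other end of a chain. So they form a honeycomb.
\end{proof}

Each triangle of this lattice corresponds to a region of the tiling that
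contains only blue hexes.

\begin{definition}
A tiling is \term{trim} if all its chains are finite and no inner letter is $\wL$.
\end{definition}

\begin{proposition}\label{prop:trim}
Every tiling in $\cK$ is trim.
\end{proposition}

The proof is in Section~\ref{ss:pf-trim}.

\subsection{Clusters}

Consider a trim tiling. An end of a lattice edge is an \term{in-end} if the
corresponding side of the yellow hex is labelled in. Every other end around a
vertex is an in-end. A non-empty word starts with a rhomb at an in-end, and with
$\wS$ otherwise. Each $\wL$ \term{marks} the in-end at which it stands. If the
word is the single letter $\wL$, its owner is one of the two yellow hexes, and we
mark that end only.

Let $s(e)$ and $r(e)$ be the numbers of letters $\wS$ and $\wR$ on the edge $e$.
By alternation,
\begin{equation}\label{eq:r}
 r(e)=s(e)-1+\#\{\text{unmarked in-ends of }e\}.
\end{equation}
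We write $\tau_k(y,e)$ for the letter that follows the $k$-th square when $e$ is
read from its end $y$.

We follow the sides of a triangle counterclockwise, so each corner has an
incoming and an outgoing side. Exactly one of them has an in-end there. This
gives four types of corners.
\begin{center}
\begin{tabular}{c|l|l}
type & in-end & the corner is called\\\hline
$\tP$ & outgoing, unmarked & \term{open}\\
$\tQ$ & incoming, marked & \term{open}\\
$\tU$ & incoming, unmarked & \term{closed}\\
$\tV$ & outgoing, marked & \term{closed}
\end{tabular}
\end{center}
The \term{front} rhomb of an open corner is the rhomb at its in-end. The front
rhomb of a closed corner is $\tau_1$ of its outgoing side. The \term{back} rhomb
of a corner is $\tau_1$ of its incoming side, except for type $\tV$, where it is
$\tau_2$. These letters are read from the corner, and are used only when the next
lemma shows that they exist.

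\begin{lemma}\label{lem:cluster}
Each triangle has a \term{size} $n\ge-1$ such that, on a side going from a corner
of type $X$ to a corner of type $X'$,
\begin{equation}\label{eq:size}
 s=n+[X\text{ closed}]+[X'=\tV],\qquad r=n-1+[X\neq\tQ]+[X'\text{ closed}].
\end{equation}
If $n\le0$ the triangle contains no hex. If $n\geq1$ it contains a triangular
cluster of $n(n+1)/2$ blue hexes, and the following holds.
\begin{enumerate}
\item[(i)] If $n=1$, the rhombs adjacent to the hex are the three front rhombs.
\item[(ii)] If $n\ge2$, the rhombs adjacent to the hex at a corner are the back
and the front rhomb, the latter being $120\dg$ further counterclockwise. Each of
the $n-2$ other hexes along a side is adjacent to exactly one rhomb. These rhombs
are the ones between the front rhomb of $X$ and the back rhomb of $X'$. Interior
hexes are adjacent to no rhomb.
\item[(iii)] At a corner $\tV$, the letter $\tau_1$ of the incoming side is not
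adjacent to the cluster.
\end{enumerate}
The rhombs in (i) and (ii) are inner letters, except for the front rhombs of open
corners.
\end{lemma}
\begin{proof}
Up to a half turn, the sides $0,1,2$ have directions $1,\omega,\omega^2$. Denote
the steps $1,\omega,\omega^2$ by $A,B,C$ and their opposites by $a,b,c$. We compute
in the free group, where $a=A^{-1}$, $b=B^{-1}$, $c=C^{-1}$. The letters
$(\wS,\wR,\wL)$ give the steps $(A,b,c)$ on side $0$, $(B,c,a)$ on side $1$ and
$(C,a,b)$ on side $2$. The blue walk around the triangle is therefore
\[ A(bA)^{s_0-1}\,\kappa_1\,B(cB)^{s_1-1}\,\kappa_2\,C(aC)^{s_2-1}\,\kappa_0 .\]
Here $\kappa_1$ is $c,c,b,a$ for a corner of type $\tP,\tQ,\tU,\tV$ respectively,
and $\kappa_2,\kappa_0$ follow by cyclic permutation. This is also correct when
$s_0=0$: the factor $A(bA)^{-1}=b^{-1}$ then cancels the $b$ of an unmarked
in-end, which exists by \eqref{eq:r}. The same goes for the other sides.

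For all integers $k$,
\[ b\cdot B(cB)^k=c\cdot B(cB)^{k-1},\qquad A(bA)^k\cdot a=A(bA)^{k-1}\cdot b .\]
So a corner $\tU$ acts as an open corner whose outgoing side has one square less,
and a corner $\tV$ acts as a corner $\tU$ whose incoming side has one square
less. The walk is thus conjugate to $(bA)^{n_0}(cB)^{n_1}(aC)^{n_2}$, where
$n_j=s_j-[X\text{ closed}]-[X'=\tV]$. It is closed if and only if
$n_0+\omega n_1+\omega^2n_2=0$, that is, if and only if the $n_j$ have a common
value $n$. With \eqref{eq:r} this gives \eqref{eq:size}, and $r\geq0$ gives
$n\ge-1$.

The word $(bA)^n(cB)^n(aC)^n$ is trivial for $n=0$ and $n=-1$. For $n\ge1$ it is
the boundary of the triangular cluster with $n$ hexes on each side. A finite
union of hexes is determined by its boundary as a $1$-chain, so this identifies
the content of the triangle.

For $n\geq1$ the reductions above only cancel $bB$ at a corner $\tU$, and $bAaB$
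at a corner $\tV$. The lower-case letters that remain are the rhombs adjacent to
the cluster. For $n\geq2$ a corner hex is bounded by $bAcB$, where $b$ is the back
rhomb and $c$ the front rhomb. Each other hex along side $0$ is bounded by a
factor $bA$. The remaining claims follow.
\end{proof}

\subsection{Small and large triangles}

The rhomb owned by a yellow hex $y$ stands at an in-end, and this in-end belongs
to exactly one open corner. Give that corner the \term{index} $5$, and number the
six corners at $y$ counterclockwise modulo $6$. Let $\Delta_i(y)$ be the triangle
of index $i$. Its outgoing side at $y$ is called $e_i$, so its incoming side is
$e_{i+1}$. The edge $e_0$ is the \term{axis} of $y$.

If the tile $y$ is direct, it owns an $\wL$ that marks the axis. If it is
reflected, it owns an $\wR$ on $e_5$ and the axis is not an in-end.

\begin{definition}
A trim tiling is \term{admissible} if every corner of index $0$ is closed. A
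triangle is \term{large} if $n\ge2$, or if $n=1$ and its corners are all closed.
It is \term{small} if $n\le0$, or if $n=1$ and its corners are all open.
\end{definition}

In a tiling of $\cK$ every $\wL$ is owned by a yellow hex, so only axes are
marked. The corner types around $y$ are then as follows. The numbers $\gamma$ will
be used in Section~\ref{ss:pf-dicho}.
\begin{equation}\label{eq:table}
\begin{array}{l|cccccc|cccccc}
 &\multicolumn{6}{c|}{y\text{ reflected}}&\multicolumn{6}{c}{y\text{ direct}}\\
 i&0&1&2&3&4&5&0&1&2&3&4&5\\\hline
 \text{corner of index }i&\tU&\tP&\tU&\tP&\tU&\tP&\tV&\tU&\tP&\tU&\tP&\tQ\\
 \gamma(y,e_i)&1&0&1&0&1&0&1&0&0&1&0&0
\end{array}
\end{equation}
In particular the tilings of $\cK$ are admissible. The key step is the following
dichotomy, proved in Section~\ref{ss:pf-dicho}.

\begin{proposition}\label{prop:dicho}
In a tiling of $\cK$, either all triangles are large or all triangles are small.
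\end{proposition}

\subsection{Diagrams}\label{ss:diag}

\begin{definition}
A \term{diagram} is a triangular lattice with edge directions $\rho^k$, together
with the following data.
\begin{itemize}
\item At each vertex: three alternating in-ends, some of them marked, and an
axis $e_0$ such that the corner of index $5$ is open and the corner of index $0$
is closed.
\item On each triangle: an integer $n$, its size, such that \eqref{eq:size} gives
the same $s(e)$ on both sides of every edge $e$.
\end{itemize}
The number $r(e)$ is defined by \eqref{eq:r}. The size of a corner is the size
of its triangle.
\end{definition}

Every admissible tiling has a diagram.

\begin{definition}
A diagram is \term{small} if:
\begin{enumerate}
\item[(S1)] all triangles are small, and those of size $1$ have exactly two
corners of index $5$;
\item[(S2)] every corner $\tQ$ has index $5$ or size $1$;
\item[(S3)] for every edge $e$, $r(e)$ is the number of corners $\tP$ that have
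$e$ as outgoing side and have index $5$ or size $1$.
\end{enumerate}
It is \term{large} if:
\begin{enumerate}
\item[(L1)] all triangles are large, and those of size $1$ have exactly two
corners of index $0$;
\item[(L2)] every corner $\tV$ has index $0$ or size $1$;
\item[(L3)] for every edge $e$, $3-s(e)$ is the number of corners $\tU$ that have
$e$ as incoming side and have index $0$ or size $1$.
\end{enumerate}
A tiling is small, or large, if it is admissible and its diagram is so.
\end{definition}

In a large diagram $n\le s$ and $2\le s\le3$, so the sizes are $1$, $2$ or $3$.
There are then at least two blue hexes per yellow hex. In a small tiling, (S1)
gives at least two yellow hexes per blue hex.

\begin{proposition}\label{prop:corr}\leavevmode
\begin{enumerate}
\item[(i)] An admissible tiling whose triangles are all small is small.
\item[(ii)] An admissible tiling whose triangles are all large, and which
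satisfies \textup{(L2)}, is large.
\item[(iii)] Every small or large diagram is the diagram of exactly one
admissible tiling.
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{ss:pf-glue} to~\ref{ss:pf-large}. It also shows
that in a large tiling the hex at an open corner owns its front rhomb if the
index is not $5$, and its back rhomb if the index is $5$.

\subsection{The involution}

\begin{definition}
The \term{dual} of a diagram is obtained by reflecting the lattice in the real
axis, together with its in-ends, marks and axes, and replacing each size $n$ by
$2-n$.
\end{definition}

The reflection exchanges incoming and outgoing sides. It therefore exchanges
$\tP$ with $\tU$, $\tQ$ with $\tV$, and the index $i$ with $5-i$. On a side that
went from $X$ to $X'$, formula \eqref{eq:size} now gives
\begin{equation}\label{eq:dual}
 s^*=2-n+[X'\text{ open}]+[X=\tQ]=3-r .
\end{equation}
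This does not depend on the triangle used, so the dual is a diagram. Duality is
an involution, and it exchanges (S1), (S2), (S3) with (L1), (L2), (L3). By
Proposition~\ref{prop:corr}(iii) it defines an involution $\Psi$ on tilings, which
exchanges the small ones with the large ones. Reading the diagram and rebuilding
the tiling are both local operations.

A yellow tile is direct if and only if its axis is marked. The reflected blue
tiles correspond to the other marks. Hence:
\begin{equation}\label{eq:pres}
\parbox{0.86\textwidth}{$\Psi$ preserves the handedness of each yellow tile. It
also gives a bijection between the reflected blue tiles of $T$ and of $\Psi T$,
and one between their rhombs $\wL$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A tiling of $\cK$ is admissible, and it satisfies (L2) by \eqref{eq:table}. By
Propositions~\ref{prop:dicho} and~\ref{prop:corr} it is large or small. The rest
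is \eqref{eq:pres}.
\end{proof}

\paragraph{An example.} Call the horizontal rows of the lattice alternately even
and odd. On even rows, put unmarked in-ends in the directions
$0\dg,120\dg,240\dg$ and the axis at $180\dg$. On odd rows, put the in-ends at
$60\dg,180\dg,300\dg$, with the axis and the only mark at $60\dg$. Counterclockwise
from the direction $0\dg$, the corners are $\tP\tU\tP\tU\tP\tU$ on even rows and
$\tQ\tV\tU\tP\tU\tP$ on odd rows.

A fundamental domain has two vertices and four triangles. Read from the start of
their horizontal side, these triangles are $\tP\tP\tU$, $\tP\tP\tU$, $\tQ\tU\tP$
and $\tU\tU\tV$. Give them the sizes $0,0,0,-1$. From either side,
\eqref{eq:size} gives the following words. Horizontal edges are empty. The edges
leaving an even row at $60\dg$ and $120\dg$ carry $\wS$ and $\wR$. Those leaving
an odd row in these directions carry $\wL$ and $\wS$.

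Conditions (S1)--(S3) hold, so we get a small periodic tiling $T_0$. It has two
tiles per period, both yellow, one direct and one reflected. Its dual
$T_1=\Psi T_0$ has sizes $2,2,2,3$. So $T_1$ is a large tiling in $\cK$, with $15$
blue and $2$ yellow tiles per period.

\subsection{Substitution systems}

\begin{proposition}\label{prop:swap}
If $T$ is large, then $\iota T$ and $\iota'T$ are small.
\end{proposition}
\begin{proof}
Let $T'$ be one of these two tilings. In $T$ every rhomb is adjacent to a blue
hex: an inner one is owned by a blue hex, and the others are front rhombs of open
corners. So in $T'$ every rhomb is adjacent to a yellow hex. The chains of $T'$
thus contain at most two rhombs, none of them inner, and $T'$ is trim.

The words of $T$ are not empty, so no two blue hexes of $T'$ are adjacent and all
sizes in $T'$ are at most $1$. A closed corner of size $1$ would have an inner
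front rhomb. So all triangles of $T'$ are small.

It remains to check admissibility. A corner of index $0$ at a yellow hex $x$ of
$T'$ can be open only if $x$ owns an $\wR$ on $e_5$ and $e_1$ is marked. The $\wL$
on $e_1$ is then owned by a blue hex. Seen in $T$, the hex $x$ is adjacent to a
rhomb owned by a yellow hex, so it is the hex at a corner of index $5$. It owns
its back rhomb, of type $\wR$, and its only other rhomb is $120\dg$ further
counterclockwise. In $\iota T$, therefore, $x$ owns an $\wL$. In $\iota'T$ its
other rhomb is on $e_3$, not on $e_1$. Both cases are contradictory, and
Proposition~\ref{prop:corr}(i) applies.
\end{proof}

In particular a large tiling also has a blue lattice. For a period $v$, let
$|v|_y$ be the distance in the yellow lattice between a yellow hex and its
translate by $v$. Define $|v|_b$ in the same way.

\begin{lemma}\label{lem:period}
If $v\neq0$ is a period of a large tiling, then $|v|_b>|v|_y\geq1$.
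\end{lemma}
\begin{proof}
For a suitable sixth root of unity $u$, the period translates the yellow lattice
by $m\geq0$ edges of direction $u$ and $m'\ge1$ edges of direction $u\rho$, and
$|v|_y=m+m'$. The blue displacement $p_b(v)$ is the sum of the steps along these
edges. Project it on the direction $ue^{i\pi/6}$. The steps $u$ and $u\rho$ give
$\sqrt3/2$, and the steps $u\bar\rho$ and $u\rho^2$ give $0$. An edge of direction
$u$ thus gives at least $s\sqrt3/2\ge\sqrt3$. An edge of direction $u\rho$ gives
$(s+r)\sqrt3/2\ge3\sqrt3/2$. Since $|p_b(v)|\le\sqrt3\,|v|_b$, we get
$|v|_b\ge m+\frac32m'$.
\end{proof}

The periods of an admissible tiling are the lattice translations that preserve
its diagram. So the periods of $T\in\cL$ correspond to those of $\sigma T$, and to
those of $\eta T$. Under this correspondence $|v|_b$ in $T$ becomes $|v|_y$ in the
image. Thus \emph{each substitution strictly increases $|v|_y$}.

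\subsection{Hierarchical structure}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:swap}, $\sigma$ and $\eta$ map $\cL$ to $\cL$. They are
injective because $\Psi$ is. Every word of a large tiling has an inner $\wR$, so
the image of a large tiling under a colour-preserving reflection is never large.
Hence $\sigma T=\eta T'$ is impossible.

(i) The sets $w_1\cdots w_k(\cL)$ decrease, and they are not empty since
$T_1\in\cL$. Each is defined by conditions on patches of bounded radius, because
$\Psi$ is local. So they are closed under local limits, and $X_w\neq\emptyset$ by
compactness. By the first paragraph, a tiling of $X_w$ determines $w$ and its
whole sequence of ancestors. A non-zero period would give an infinite decreasing
sequence of positive integers $|v|_y$.

(ii) Otherwise, by compactness, there are $T\in X_w$ and an isometry $g$ with
$gT\in X_{w'}$. Both tilings are large. So $g$ preserves the colours, by
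Proposition~\ref{prop:swap}, and it is not a reflection. It is therefore a
rotation by a multiple of $60\dg$. Such rotations preserve $X_w$, so $w=w'$.

(iii) Let $\mathcal C$ be one of the two classes of tilings considered. Let
$j=\iota$ for the first and $j=\iota'$ for the second. Then
$\mathcal C\subset\cK$ is invariant under $j^{\pm1}$, and under $\Psi$ by
Theorem~\ref{thm:A}.

If $T\in\mathcal C$ is small, then $j^{-1}T$ is large. Otherwise both would be
small, and every hex of $T$ would be adjacent to three rhombs. But each rhomb is
adjacent to at most two hexes, and a big disc contains as many rhombs as hexes up
to a boundary term.

So up to isometry $T\in\mathcal C$ is large. Then $T'=j^{-1}\Psi T$ is large, lies
in $\mathcal C$, and satisfies $T=\Psi jT'$. We conclude by induction.

(iv) Let $T\in\cL\cap\cK$. By \eqref{eq:pres}, the yellow tiles of $\sigma T$ are
all direct and those of $\eta T$ are all reflected. So $\iota\sigma T$ and
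$\iota'\eta T$ are in $\cK$, and hence so are $\sigma\sigma T$ and $\eta\eta T$.
Start from $T_1$ and use compactness as in (i).
\end{proof}

\section{Deferred proofs}

\subsection{Chains are finite}\label{ss:pf-trim}

\begin{proof}[Proof of Proposition~\ref{prop:trim}]
Every $\wL$ is owned by a yellow hex, so it is not an inner letter. It is then
enough to show that no chain contains $\wR(\wS\wR)^4$.

Call \term{zigzag} of length $m$ a path of blue edges with steps
$\bar\rho,1,\bar\rho,\dots,1,\bar\rho$, having $m$ steps $1$, in which each edge
$\bar\rho$ is labelled in on its left. Up to rotation, the left side of
$\wR(\wS\wR)^4$ is a zigzag of length $4$.

Consider a step $\bar\rho$ and the step $1$ that follows it. The angle on their
left is $120\dg$. The piece along the first edge is not a rhomb, because of the
label. So this angle is filled either by a blue hex, or by a square and a rhomb
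$\wL$ lying along the second edge. In the latter case one yellow side of the rhomb
is on the square, so its owner is on the other yellow side. At the end of the step
$1$, the rhomb and its owner would then fill $150\dg+120\dg$, where only $240\dg$
are available.

Thus a zigzag of length $m$ has a row of $m$ blue hexes on its left. Opposite
sides of a hex have opposite labels, so the far side of this row contains a zigzag
of length $m-1$. We obtain rows of $4$, $3$ and $2$ hexes. The middle hex of the
second row is surrounded by hexes and owns no rhomb, a contradiction.
\end{proof}

\subsection{Triangles of size 1}\label{ss:pf-dicho}

Here we prove Proposition~\ref{prop:dicho}. The tiling is in $\cK$. Put
\[ \gamma(y,e_i)=[\text{corner $i$ is closed}]-[\text{corner $i-1$ is }\tV]. \]
Its values are in \eqref{eq:table}. It equals $1$ when corner $i$ is closed and
corner $i-1$ is open, and $0$ otherwise. If an edge $e$ going from $y$ to $y'$ has
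size $n$ on its left and size $n'$ on its right, then \eqref{eq:size} gives
\begin{equation}\label{eq:gamma}
 n'=n+\gamma(y,e)-\gamma(y',e).
\end{equation}
We say that a triangle of size $1$ \term{chooses} the corner whose front rhomb is
owned by its hex. It chooses exactly one corner.

\begin{lemma}\label{lem:choose}
In a triangle of size $1$, a corner that is not chosen has index $5$ if it is
open, and index $0$ if it is closed.
\end{lemma}
\begin{proof}
Let the corner be at $y$, with index $i$. If it is open, its front rhomb is
adjacent to $y$ and to the blue hex. So $y$ owns it and $i=5$. If it is $\tV$,
then $i=0$ by \eqref{eq:table}.

If it is $\tU$, its front rhomb $\tau_1(y,e_i)$ is inner, so it is owned by a blue
hex of $\Delta_{i-1}$. Corner $i-1$ is $\tP$ or $\tV$, and
Lemma~\ref{lem:cluster}(iii) excludes $\tV$. The owner is then the hex at this
corner $\tP$. Its own front rhomb must go to $y$, so $i-1=5$.
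\end{proof}

\begin{lemma}\label{lem:oc}
Suppose that a side of a triangle of size $1$ goes from an open corner to a closed
one. Then the triangle across this side has size $1$, and the two triangles choose
different ends of it. At each end, the triangle that chooses and the other one
have indices $4$ and $5$, or $1$ and $0$, respectively.
\end{lemma}
\begin{proof}
Both ends have $\gamma=0$, so the other triangle has size $1$ by
\eqref{eq:gamma}. Also, the side is the axis of neither end. So at each end at
most one of the two triangles has index $0$ or $5$. By Lemma~\ref{lem:choose},
each end is chosen by at least one of them. Each triangle chooses only once, and
the claim follows.
\end{proof}

\begin{lemma}\label{lem:bridge}
No side of a triangle of size $1$ has $\gamma=1$ at both ends.
\end{lemma}
\begin{proof}
Otherwise both adjacent triangles have size $1$, and in each the side goes from a
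closed corner to an open one. It has $s=2$, and its only inner rhomb is the front
rhomb of both closed corners. Let $W$ be the triangle whose hex owns it, and $W'$
the other. Let $y,x,z$ be the corners of $W$ in counterclockwise order, where $yx$
is the common side and $y$ is closed and chosen.

Since $W$ chooses neither $x$ nor $z$, Lemma~\ref{lem:oc} shows that $z$ is open.
Applied to the side $zy$, the same lemma gives $W=\Delta_4(y)$. So
$W'=\Delta_3(y)$, and $W'$ chooses $y$ by Lemma~\ref{lem:choose}.

The corners of $W'$ are $y$ (open), $z'$ and $x$ (closed), in counterclockwise
order. Since $W'$ chooses neither $z'$ nor $x$, the corner $z'$ is closed.
Lemma~\ref{lem:oc}, applied to $yz'$, now says that $W'$ has index $1$ or $4$ at
$y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pure}
The corners of a triangle of size $1$ are all open or all closed.
\end{lemma}
\begin{proof}
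Otherwise the triangle $\Delta$ has corners $y$ (open), $y'$ (closed) and $z$, in
counterclockwise order. By Lemma~\ref{lem:oc} it chooses $y$ or $y'$.

If it chooses $y'$, then $\Delta=\Delta_5(y)=\Delta_4(y')$. So $yz$ is the axis of
$y$. A closed corner of index $4$ means that $y'$ is reflected, so
$\gamma(y',y'z)=\gamma(y',e_4)=1$.

If it chooses $y$, then $\Delta=\Delta_1(y)=\Delta_0(y')$. So $y'z$ is the axis of
$y'$. An open corner of index $1$ means that $y$ is reflected, so
$\gamma(y,yz)=\gamma(y,e_2)=1$.

In both cases $\gamma(y,yz)=\gamma(y',y'z)=1$. As $z$ is not chosen, its axis is
$zy$ or $zy'$. That side contradicts Lemma~\ref{lem:bridge}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dicho}]
By Lemma~\ref{lem:pure} every triangle is large or small. Suppose that an edge $e$
from $y$ to $y'$ has a large triangle of size $n$ on its left and a small one of
size $n'$ on its right. We have $\gamma(y',e)=0$: the value $1$ would require the
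small triangle to be closed at $y'$ and the large one open, hence $n'\le0$ and
$n\ge2$, against \eqref{eq:gamma}. So $n'=n+\gamma(y,e)$. This forces $n=n'=1$ and
$\gamma(y,e)=0$. But then at $y$ the left corner is closed and the right one is
open, so $\gamma(y,e)=1$. Hence adjacent triangles are of the same kind.
\end{proof}

\subsection{Gluing the pieces}\label{ss:pf-glue}

\begin{lemma}\label{lem:glue}
A diagram with $s\geq0$ and $r\ge0$ on all edges determines a labelled tiling by
hexes, squares and rhombs, as in Section~\ref{ss:deco}(a).
\end{lemma}
\begin{proof}
The diagram determines a word on each edge. If $s\geq1$, it is
$\wS(\wR\wS)^{s-1}$, with an $\wL$ added at each marked in-end and an $\wR$ at
each unmarked one. If $s=0$, then \eqref{eq:r} shows that there is an unmarked
in-end. The word is then $\wR$ or $\wL$ if the other end is an unmarked or a marked
in-end, and is empty otherwise.

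Glue yellow hexes and chains according to the lattice. Each triangle leaves a
hole. By the computation in Lemma~\ref{lem:cluster}, its boundary reduces to the
empty word or to the boundary of a cluster. Glue together the pairs of steps that
cancel, and insert the cluster if there is one. Each pair consists of a side of a
square and a side of a rhomb. Label in the sides of the blue hexes that read
$a,b,c$ counterclockwise, in the notation of that lemma. All labels then match.

The resulting surface is a topological plane. The gluings are translations, so
each cone angle is a positive multiple of $2\pi$. Join the centres of neighbouring
yellow hexes by paths through the midpoints of the yellow edges of the chains.
Such a path starts and ends in the same direction and stays within $60\dg$ of it,
so its total turning is zero. These paths bound triangles with three angles of
$60\dg$. By the Gauss--Bonnet formula the total curvature in each triangle is
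zero, so all cone angles are $2\pi$. The surface is flat, complete and simply
connected, hence it is the Euclidean plane.
\end{proof}

\subsection{Small diagrams}

We prove Proposition~\ref{prop:corr}(i), and (iii) for small diagrams. When all
triangles are small, \eqref{eq:size} gives $r\le1$.

Consider an admissible tiling with small triangles. The hex of a triangle of size
$1$ owns one front rhomb. The other two must be owned by the yellow hexes at their
corners, which gives (S1). An $\wL$ that does not mark an axis is owned by a blue
hex. It is then the front rhomb of a corner $\tQ$ of size $1$, which gives (S2).

The outgoing side of a corner counted in (S3) starts with an $\wR$. Conversely,
the owner of an $\wR$ provides such a corner. If two such corners had the same
edge, its word would be a single $\wR$. Then $s=0$, so neither corner has size
$1$, and both yellow hexes would own this rhomb. This proves (S3).

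Conversely, take a small diagram. By (S3), $r\ge0$, so $n\ge-1$. If $n=-1$, then
$r\geq0$ on the three sides forces all corners to be closed. In all cases $s\ge0$,
and Lemma~\ref{lem:glue} applies.

Ownership is forced. A yellow hex must own the rhomb at the in-end of its corner
of index $5$, which exists by (S3) if that end is unmarked. A blue hex must own
the front rhomb of its only corner of index other than $5$. Each $\wL$ then has
exactly one owner by (S2). Each $\wR$ has exactly one by (S3), since $r\le1$.

A word reduced to $\wL$ borders no triangle of size $1$. By (S2) it is owned at
its marked end, as our convention requires. So the tiling has the given diagram.
\qed

\subsection{Large diagrams}\label{ss:pf-large}

We prove Proposition~\ref{prop:corr}(ii), and (iii) for large diagrams. Assume
that all triangles are large and that (L2) holds. Then $s\ge2$, so an edge has
$s-1$ inner rhombs. In an admissible tiling, ownership is forced as follows.
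\begin{enumerate}
\item[(1)] An open corner has size at least $2$, and its front rhomb is adjacent
to the yellow hex and to the corner hex. If the index is not $5$, the corner hex
owns it. If the index is $5$, the yellow hex owns it, and the corner hex owns its
back rhomb $\tau_1(y,e_0)$.
\item[(2)] At a corner of index $0$, the front rhomb is already taken by (1). If
the size is at least $2$, the corner hex owns its back rhomb.
\item[(3)] At a closed corner of index $i\ne0$, the corner hex owns the front
rhomb $\tau_1(y,e_i)$. Indeed corner $i-1$ is open or $\tV$. In the first case its
hex owns another rhomb, by (1). In the second case
Lemma~\ref{lem:cluster}(iii) applies.
\item[(4)] The other hexes along a side own the only rhomb adjacent to them.
\end{enumerate}
By (2) and (3), a triangle of size $1$ has exactly one corner of index other than
$0$. This is (L1).

Let us count the inner rhombs of an edge $e$ that these rules assign. Consider one
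of the two triangles along $e$, of size $n$, in which $e$ goes from a corner $X$ to
a corner $X'$. We attribute to this triangle:
\begin{itemize}
\item $[X\text{ closed}]$ assignments of $\tau_1$ read from $X$, by (1) or (3);
\item $n-2+[n=1]$ assignments by (4);
\item $[X'\text{ has index }0\text{ and }n\ge2]$ assignments by (2).
\end{itemize}
By \eqref{eq:size} the total is $s-2+\epsilon$, where
\[ \epsilon=[n=1]+[X'\text{ has index }0\text{ and }n\ge2]-[X'=\tV]. \]
If $X'$ is open, then $\epsilon=0$. If $X'=\tV$, then $\epsilon=0$ by (L2). If
$X'=\tU$, then $\epsilon=1$ exactly when $X'$ has index $0$ or size $1$. Adding the
two triangles, we see that the number of assignments on $e$ equals $s-1$ if and
only if (L3) holds for $e$. This proves (ii).

Conversely, take a large diagram. Lemma~\ref{lem:glue} applies, and $n\le s\le3$,
so no cluster has an interior hex. By (L1), rules (1)--(4) give exactly one rhomb
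to each hex. Rule (1) gives exactly one owner to each rhomb at an in-end. By (L3)
there are $s-1$ assignments of inner rhombs on each edge. So it is enough to check
that every inner rhomb is assigned at least once.

This is clear if $s=2$. If $s=3$, each of the two inner rhombs is $\tau_1$ read
from one end. Let $X$, $X'$ and $n$ refer to the triangle in which the edge is
outgoing at that end.
\begin{itemize}
\item If $X$ is closed, the rhomb is assigned by (1) or (3).
\item If $X$ is open and $X'\neq\tV$, then $n=3$ and it is assigned by (4).
\item If $X$ is open and $X'=\tV$, then $n=2$, so $X'$ has index $0$ by (L2). The
rhomb is $\tau_2$ read from $X'$, and it is assigned by (2).
\end{itemize}
We thus get a tiling with the given diagram. It is unique because the rules are
forced. \qed

\section{One reflected tile per period is enough for periodicity}

Consider a periodic tiling that is small or large. Suppose that a fundamental
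domain contains $N_b$ blue tiles, $N_y$ yellow tiles and $N_{\wL}$ rhombs $\wL$.
It has $3N_y$ lattice edges and $3N_y$ in-ends. By alternation it contains as many
squares as rhombs, namely $N_b+N_y$. By \eqref{eq:dual} and the involutive nature
of duality, $r^*=3-s$. So the dual has $9N_y-(N_b+N_y)+N_{\wL}$ rhombs per period,
and its number of blue tiles is
\begin{equation}\label{eq:count}
 N_b^*=7N_y-N_b+N_{\wL}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $T_{k+1}=\sigma T_k$, starting from the example $T_1$. These tilings are
periodic. By \eqref{eq:pres} each has exactly one reflected tile per period, which
is yellow for odd $k$ and blue for even $k$. In particular $T_k\in\cK$ for odd
$k$, and the periods inherited from $T_0$ form the whole translation group.

Let $u_k$ be the number of blue tiles per period in $T_k$, so that $u_1=15$. The
number of yellow tiles is $u_{k-1}$, with $u_0=2$. In $\iota T_k$ we have
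$N_y=u_k$, $N_b=u_{k-1}$ and $N_{\wL}=u_k-(-1)^k$. So \eqref{eq:count} gives
\[ u_{k+1}=8u_k-u_{k-1}-(-1)^k, \]
that is, $2,15,119,936,\dots$ The sums $N_k=u_k+u_{k-1}$ satisfy the stated
recurrence.

By Lemma~\ref{lem:period}, every non-zero period of $T_k$ has $|v|_y\ge k$. A
period of bounded length is spanned by a bounded number of edges, and so has
bounded $|v|_y$. The distance between the reflected tiles of $T_k$ therefore tends
to infinity. Centre each $T_k$ on a reflected tile and extract a local limit. It
has exactly one reflected tile.
\end{proof}

Centring far from the reflected tiles instead gives a tiling without reflections.
This recovers the existence part of the theorem of \cite{chiral,Ch}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Consider any periodic tiling, with $N=N_b+N_y$ tiles per period. We may assume
$N_y>0$. Let $h=3\sqrt3/2$ be the area of a hex. After multiplying the blue edges
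by $\varepsilon$, the area of a fundamental domain is a polynomial in
$\varepsilon$, with constant term $hN_y$ and coefficient $hN_b$ in degree $2$. So
$p_y$ and $p_b$ send a basis of periods to pairs of vectors spanning areas $hN_y$
and $hN_b$.

In particular $p_y$ is injective on periods. An infinite chain would be invariant
under a period $v\neq0$ with $p_y(v)=0$. So all chains are finite, and
Lemma~\ref{lem:lattice} applies.

Let $\lambda$ be the linear map with $\lambda(p_y(v))=p_b(v)$ for all periods $v$.
The $N_y$ lattice edges of direction $\omega^j$ form closed lines on the quotient
torus. So $\lambda$ maps the edge vector of that direction to the average, over
these edges, of the sum of their steps. Along these lines squares and rhombs are
equally many, and the steps of one square and one rhomb add up to a vector of
length $\sqrt3$. The image of a lattice triangle under $\lambda$ thus has perimeter
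at most $\sqrt3\,N/N_y$. Its area is $hN_b/(2N_y)$.

For a triangle, $12\sqrt3\cdot\text{area}\le\text{perimeter}^2$. This gives
\[ 9N_bN_y\le N^2 . \]
The proportion $x\le\frac12$ of the rarer colour thus satisfies
$x(1-x)\le\frac19$, that is, $x\le(3-\sqrt5)/6$. The inequality is strict because
$x$ is rational.

For optimality, consider the tilings $\eta^kT_1$. Both $\iota'$ and $\Psi$
preserve $N_{\wL}$, so $N_{\wL}=1$ throughout. By \eqref{eq:count} the numbers of
blue tiles satisfy $u'_{k+1}=7u'_k-u'_{k-1}+1$, that is, $2,15,104,714,\dots$ The
ratio $N_b/N_y$ tends to $(7+3\sqrt5)/2$, so $x$ tends to $(3-\sqrt5)/6$.
\end{proof}

\begin{remark*}
Changing the edge lengths as in \cite[Section~3]{chiral} turns the tiles with an
$\wR$ into Hats, of either handedness, and the tiles with an $\wL$ into Turtles.
The tilings $\eta^kT_1$ then become periodic tilings by Hats with a single Turtle
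per period.
\end{remark*}

Our analysis stops when a de-substitution leads to a tiling that is not large.
This happens for every periodic tiling, by Lemma~\ref{lem:period}, and we have no
description of the tilings at which it stops. In particular we leave the following
open.

\begin{question*}
Are the proportions of the rarer colour in periodic tilings dense in
$[0,(3-\sqrt5)/6]$?
\end{question*}

\end{document}
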